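\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\inv{\mathsf{inv}}
\def\quinv{\mathsf{quinv}}
\def\maj{\mathsf{maj}}
\def\arm{\mathsf{arm}}
\def\leg{\mathsf{leg}}
\def\South{\mathsf{South}}
\def\tree{\mathsf{t}}
\def\E{\mathbb{E}}
\def\ii{\mathrm{i}}

\title[Haglund's conjecture in the bulk]{Macdonald polynomials and Haglund's\\ Schur positivity conjecture in the bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haglund conjectured that for all partitions $\lambda,\mu$ of $n$ and every positive integer $k$, the polynomial
\begin{align*}
F_{\lambda\mu}(q)=\frac{\langle J_\mu(X;q,q^k),s_\lambda\rangle}{(1-q)^n}
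\end{align*}
has nonnegative coefficients, where $J_\mu$ is the integral form Macdonald polynomial. The known cases concern special shapes.

We prove the conjectured positivity in the bulk. Suppose that $W=\mu_1+k\ell(\mu)$ is within a constant factor of its lower bound $2\sqrt{kn}$, and that $n/k$ is large. The polynomial $F_{\lambda\mu}$ vanishes if $\lambda_1+\ell(\lambda)>W$. We show that if $\lambda_1+\ell(\lambda)\le\delta W$ for a small constant $\delta$, then a fixed proportion of its coefficients around the middle degree are positive, and all the others together are exponentially small in comparison. For each sufficiently large fixed $k$, this covers almost all pairs $(\lambda,\mu)$ under the Plancherel and Jack measures. For every $k\ge2$, we also prove that $F_{\lambda\mu}(1)>0$ for almost all pairs and determine its limit law.
\end{abstract}
\maketitle

\section{Introduction}
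The {\em Macdonald polynomials} $P_\mu(X;q,t)$ form a two-parameter basis of the ring of symmetric functions, which becomes the Schur basis $s_\mu$ at $q=t$. Their {\em integral forms} are
\begin{align}\label{E:J}
J_\mu(X;q,t)=P_\mu(X;q,t)\prod_{u\in\mu}\bigl(1-q^{\arm(u)}t^{\leg(u)+1}\bigr);
\end{align}
see \cite[Chapter VI]{Mac}. With $n(\mu)=\sum_i(i-1)\mu_i$, the {\em modified Macdonald polynomials} $\tilde H_\mu$ are determined by the plethystic identity
\begin{align}\label{E:JH}
J_\mu(X;q,t)=t^{n(\mu)}\tilde H_\mu[X(1-t);q,t^{-1}].
\end{align}
Haglund, Haiman and Loehr \cite{HHL} expressed them as sums over fillings $\sigma$ of the diagram of $\mu$ with positive integers:
\begin{align}\label{E:HHL}
\tilde H_\mu(X;q,t)=\sum_{\sigma}X^\sigma q^{\inv(\sigma)}t^{\maj(\sigma)}.
\end{align}
Ayyer, Mandelshtam and Martin \cite{AMM} showed that $\inv$ may be replaced here by another statistic $\quinv$, and Jin and Lin \cite{JL} explained this by a bijection that preserves the content of each row.

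A principal reason for studying these statistics is to understand Schur coefficients. Those of $\tilde H_\mu$ lie in $\mathbb N[q,t]$ by Haiman's theorem \cite{Haiman}. Those of $J_\mu$ do not, since the substitution in (\ref{E:JH}) creates signs. Haglund conjectured that the signs disappear when $t$ is a power of $q$. For a positive integer $k$ and partitions $\lambda,\mu$ of $n$, define
\begin{align}\label{E:F}
F_{\lambda\mu}(q)=\frac{\langle J_\mu(X;q,q^k),s_\lambda\rangle}{(1-q)^n}\in\mathbb Z[q],
\end{align}
where $\langle\cdot,\cdot\rangle$ is the Hall scalar product. {\em Haglund's conjecture} states that $F_{\lambda\mu}(q)\in\mathbb N[q]$; see \cite{AHW,Bha} and the recent account in \cite{HKOY}. Put
\begin{align*}
W=\mu_1+k\ell(\mu),\qquad w=\lambda_1+\ell(\lambda),\qquad D=n(\mu')+kn(\mu)+(k-1)n.
\end{align*}
We always have $W^2\ge4kn$ and $w^2\ge4n$. The coefficients of $F_{\lambda\mu}$ are symmetric about the degree $D/2$, and $F_{\lambda\mu}=0$ if $w>W$ (Lemma \ref{L:basic}). Our main result applies to every $\lambda$ that stays a constant factor away from this vanishing threshold.

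\begin{theorem}\label{T:main}
For every $M\ge4$ there exist $\varepsilon,\delta>0$ with the following property. Suppose that
\begin{align}\label{E:hyp}
W^2\le Mkn,\qquad w\le\delta W,\qquad k\le\delta n.
\end{align}
Then
\begin{align}\label{E:pos}
[q^d]\,F_{\lambda\mu}(q)>0\quad\text{for every integer $d$ with }|d-D/2|\le\varepsilon D,
\end{align}
and
\begin{align}\label{E:rest}
\sum_{|d-D/2|>\varepsilon D}\bigl|[q^d]\,F_{\lambda\mu}(q)\bigr|\le e^{-\delta n}F_{\lambda\mu}(1).
\end{align}
\end{theorem}

The hypotheses force $k\ge4/(M\delta^2)$, but $k$ may remain fixed while $n$ grows. For the values of $F_{\lambda\mu}$ near $q=1$, a single inequality suffices.

\begin{theorem}\label{T:value}
There is an absolute constant $c>0$ such that $wW\le ckn$ implies $F_{\lambda\mu}(q)>0$ for all real $q>0$ with $|\log q|\le c/W$.
\end{theorem}

The {\em Jack measure} with parameter $\alpha>0$ on the partitions of $n$ is
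\begin{align*}
\mathbb P^{(\alpha)}_n(\mu)=\frac{\alpha^nn!}{\prod_{u\in\mu}(\alpha\,\arm(u)+\leg(u)+1)(\alpha\,\arm(u)+\leg(u)+\alpha)}.
\end{align*}
At $\alpha=1$ it is the Plancherel measure. With probability tending to one, $\mu_1\le2e\sqrt{n/\alpha}$ and $\ell(\mu)\le2e\sqrt{\alpha n}$; see \cite{Ful}. If $\lambda\sim\mathbb P_n^{(1)}$ and $\mu\sim\mathbb P_n^{(1/k)}$, these bounds give $W^2\le16e^2kn$ and $w\le2eW/\sqrt k$. Therefore Theorem \ref{T:main} applies to almost all pairs, for every fixed $k$ above an absolute constant. At $q=1$, where (\ref{E:F}) is a Schur coefficient of a Jack polynomial, we can treat every $k\ge2$. Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$.

\begin{theorem}\label{T:typical}
Fix $k\ge2$, and let $\lambda\sim\mathbb P^{(1)}_n$ and $\mu\sim\mathbb P^{(1/k)}_n$ be independent. As $n\to\infty$,
\begin{align}\label{E:mehler}
\frac{F_{\lambda\mu}(1)}{k^nf^\lambda}\longrightarrow\prod_{j\ge2}\frac1{\sqrt{1-r_j^2}}\exp\left(\frac{2r_j\xi_j\xi_j'-r_j^2(\xi_j^2+\xi_j'^2)}{2(1-r_j^2)}\right)
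\end{align}
in distribution, where $r_j=k^{-(j-1)/2}$ and the $\xi_j,\xi_j'$ are independent standard Gaussian variables. In particular, $F_{\lambda\mu}(1)>0$ with probability tending to one.
\end{theorem}

We do not prove the full conjecture. The signs of the coefficients in (\ref{E:rest}) are not determined here, nor are the signs of the coefficients for pairs outside (\ref{E:hyp}). The constants $\varepsilon,\delta,c$ that come out of the proof are very small.

\begin{remark}
Yoo \cite{Yoo12,Yoo15} proved Haglund's conjecture for several families, including those where $\mu$ has one row or two columns and certain hook cases. Bhattacharya \cite{Bha} proved it when one of the Kostka numbers $K_{\mu\lambda}$, $K_{\lambda'\mu'}$ equals one. Alexandersson, Haglund and Wang \cite{AHW} proposed refinements at $q=1$ and verified them in special cases. For $k=2$, spherical functions give $F_{\lambda\mu}(q)\ge0$ for all pairs when $q$ is an odd prime power (He \cite{He}) and when $q=1$ (Anshelevich and Huang \cite{AH}). These are statements about values rather than coefficients. For a fixed $k\ge3$, we know of no earlier result covering a set of pairs of positive limiting measure, even at $q=1$.
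\end{remark}

Section \ref{S:2} fixes notation, and Section \ref{S:3} derives an integral formula for $F_{\lambda\mu}$ from (\ref{E:HHL}). Section \ref{S:4} states the two estimates on which the proof rests, and Section \ref{S:5} establishes them. Theorems \ref{T:main} and \ref{T:value} are deduced in Section \ref{S:6}. Section \ref{S:7}, which is independent of the others, proves Theorem \ref{T:typical}.

\section{Preliminaries and notations}\label{S:2}
Diagrams are drawn in the French convention. Thus $\arm(u)$ counts the boxes to the right of $u$, and $\leg(u)$ counts those above $u$. Let $\mu^*$ be the set of boxes of $\mu$ outside the bottom row, and let $\South(u)$ be the box just below $u\in\mu^*$. Boxes are compared in the {\em reading order}: rows from top to bottom, each from left to right. We write $\chi$ for the indicator of a statement, $[m]=(1-q^m)/(1-q)$ for $m\in\mathbb Z$, and
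\begin{align*}
h(u)=\arm(u)+k(\leg(u)+1).
\end{align*}
Then $k\le h(u)\le W$ and $D=\sum_{u\in\mu}(h(u)-1)$.

\begin{lemma}\label{L:basic}
We have $F_{\lambda\mu}(q)=q^DF_{\lambda\mu}(q^{-1})$. Moreover, $F_{\lambda\mu}=0$ unless $\lambda_1\le\mu_1$ and $\ell(\lambda)\le k\ell(\mu)$.
\end{lemma}
\begin{proof}
By (\ref{E:J}), $F_{\lambda\mu}=\langle P_\mu,s_\lambda\rangle\prod_u[h(u)]$, and $P_\mu$ is unchanged when both parameters are inverted. This gives the symmetry. The condition $\lambda_1\le\mu_1$ follows from triangularity. At $t=q^k$ the Cauchy identity reads
$\sum_\nu P_\nu(Y)Q_\nu(X)=\sum_\lambda s_\lambda[(1+q+\cdots+q^{k-1})Y]\,s_\lambda(X)$,
where $Q_\nu$ is a nonzero multiple of $P_\nu$. Take $\ell(\mu)$ variables $Y$. The terms on the right with $\ell(\lambda)>k\ell(\mu)$ vanish, while the $P_\nu(Y)$ with $\ell(\nu)\le\ell(\mu)$ are linearly independent. The last condition follows.
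\end{proof}

Two boxes $u<v$ {\em attack} each other if they share a row, or if $v$ lies in the row just below $u$ and strictly to its left. By \cite{HHL}, $\inv(\sigma)$ is the number of attacking pairs $u<v$ with $\sigma(u)>\sigma(v)$, minus the sum of $\arm(u)$ over the boxes with $\sigma(u)>\sigma(\South(u))$. The sum of $\leg(u)+1$ over the same boxes is $\maj(\sigma)$. For $u<v$, define
\begin{align*}
\omega_{uv}=\omega_{vu}=\begin{cases}1&\text{if $u$ and $v$ attack each other},\\-h(u)&\text{if $v=\South(u)$},\\0&\text{otherwise.}\end{cases}
\end{align*}
For a real-valued function $\sigma$ on $\mu$, put $\omega(\sigma)=\sum_{u<v}\omega_{uv}\chi(\sigma(u)>\sigma(v))$. On fillings we have $\omega=\inv-k\,\maj$, so
\begin{align}\label{E:H}
H:=\tilde H_\mu(X;q,q^{-k})=\sum_\sigma X^\sigma q^{\omega(\sigma)}.
\end{align}
There are $n(\mu')+\sum_{u\in\mu^*}\arm(u)$ attacking pairs, and each box belongs to at most $2\mu_1$ of them. Hence
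\begin{align}\label{E:degree}
\sum_{u<v}\omega_{uv}=n(\mu')-kn(\mu),\qquad\sum_{v\ne u}|\omega_{uv}|\le\Omega:=4W\quad\text{for every }u.
\end{align}

For a nonempty set $C$ of boxes, let $\tree(C)$ be the sum of $\prod_{\{u,v\}\in T}|\omega_{uv}|$ over all trees $T$ with vertex set $C$. For every box $v$ and every $j\ge1$,
\begin{align}\label{E:tree}
\sum_{C\ni v,\ |C|=j}\tree(C)\le\frac{j^{j-2}}{(j-1)!}\,\Omega^{j-1}\le(e\Omega)^{j-1},\qquad\sum_{|C|=j}j\,\tree(C)\le n(e\Omega)^{j-1}.
\end{align}
To see the first bound, number $C$ so that $v$ comes first, which can be done in $(j-1)!$ ways. For each of the $j^{j-2}$ labelled trees, sum over the positions of the other vertices one leaf at a time, using (\ref{E:degree}). Summing over $v$ gives the second bound.

\section{Power sums and an integral formula}\label{S:3}
Let $\pi$ be a set partition of the boxes of $\mu$. Give the blocks of $\pi$ independent labels, uniformly distributed on $[0,1]$, and let $U(v)$ be the label of the block containing $v$. For a set $C$ of boxes, put $\omega(C,v)=\sum_{u\in C,\,u<v}\omega_{uv}$. Define
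\begin{align*}
E_\pi=\E\,q^{\omega(U)},\qquad\psi(C)=\frac{[k|C|]}{|C|\,k^{|C|}}\prod_{v\in C\setminus\{\min C\}}[\omega(C,v)].
\end{align*}
On singletons, $\psi$ takes the value $b:=[k]/k$.

The next formula is proved by a standard method for extracting power sum coefficients, used for instance by Athanasiadis \cite{Ath} for chromatic quasisymmetric functions. Other power sum formulas for $J_\mu$ were given by Haglund and Wilson \cite{HW}.

\begin{lemma}\label{L:power}
We have
\begin{align}\label{E:power}
\frac{J_\mu(X;q,q^k)}{(1-q)^n}=q^{kn(\mu)}k^n\sum_\pi E_\pi\prod_{C\in\pi}\psi(C)\,p_{|C|}.
\end{align}
\end{lemma}
\begin{proof}
For a bijection $\sigma:\mu\to\{1,\ldots,n\}$, let $I(\sigma)$ be the set of $i$ such that $i+1$ is read before $i$. By standardization, the coefficient in $H$ of the fundamental quasisymmetric function indexed by $I$ is $\sum_{I(\sigma)=I}q^{\omega(\sigma)}$. Since $H$ is symmetric, this coefficient equals $\langle H,\mathsf r_I\rangle$, where $\mathsf r_I$ is the ribbon Schur function with descent set $I$.

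Now $p_j=\sum_{i=0}^{j-1}(-1)^i\mathsf r_{\{1,\ldots,i\}}$, and a product of ribbons is the sum of all their concatenations, with or without a descent at each junction. Let $(j_1,\ldots,j_l)$ be a rearrangement of a partition $\rho$ of $n$, and cut $\{1,\ldots,n\}$ into consecutive intervals of these lengths. It follows that $\langle H,p_\rho\rangle$ is a signed sum of $q^{\omega(\sigma)}$ over the following bijections $\sigma$. When the entries belonging to one interval are read in order, each entry after the first is a new maximum or a new minimum among them. Every new minimum contributes a sign $-1$.

Let $C$ be the set of boxes occupied by an interval. A new maximum at $v\in C$ forms no inversion with the earlier boxes of $C$, and a new minimum forms one with each of them. Summing over these choices gives
\begin{align*}
\varphi(C)=\prod_{v\in C\setminus\{\min C\}}\bigl(1-q^{\omega(C,v)}\bigr).
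\end{align*}
Consequently $\langle H,p_\rho\rangle=\sum q^{\omega(\tau)}\prod_i\varphi(C_i)$, summed over ordered set partitions $(C_1,\ldots,C_l)$ with $|C_i|=j_i$, where $\tau$ equals $i$ on $C_i$. Let $m_j$ be the multiplicity of $j$ in $\rho$. Averaging over the $l!/\prod_jm_j!$ rearrangements yields
\begin{align*}
\langle H,p_\rho\rangle=\prod_jm_j!\sum_{\pi\text{ of type }\rho}E_\pi\prod_{C\in\pi}\varphi(C).
\end{align*}
Dividing by $z_\rho=\prod_jj^{m_j}m_j!$, we find $H=\sum_\pi E_\pi\prod_{C\in\pi}\varphi(C)p_{|C|}/|C|$. Finally, the substitution in (\ref{E:JH}) multiplies $p_j$ by $1-q^{kj}$.
\end{proof}

\begin{example}
For $\mu=(2)$, the right side of (\ref{E:power}) is $\frac12(1+q)[k]^2p_1^2+\frac12[2k]p_2$. This equals $[k][k+1]s_2+q[k][k-1]s_{11}$.
\end{example}

We apply Lemma \ref{L:power} a second time, to the shape $\lambda$ with $k=1$ and $q\to1$. Write $\psi'$, $\tree'$ and $\Omega'=4w$ for the corresponding quantities. The hook length formula gives
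\begin{align}\label{E:schur}
\frac{n!}{f^\lambda}\,s_\lambda=\sum_{\pi'}\prod_{C'\in\pi'}\psi'(C')\,p_{|C'|},
\end{align}
where $\pi'$ runs over the set partitions of $\lambda$, and $\psi'=1$ on singletons.

\begin{definition}
A {\em matched partition} is a pair $(\pi,\beta)$, where $\pi$ is a set partition of $\mu$ and $\beta$ assigns to the blocks $C$ with $|C|\ge2$ pairwise disjoint sets $\beta C\subseteq\lambda$ with $|\beta C|=|C|$. Let $j(\pi)$ be the total size of these blocks. Define
\begin{align}\label{E:Z}
Z(s,q)=\sum_{(\pi,\beta)}\Bigl(\frac sn\Bigr)^{j(\pi)}b^{\,n-j(\pi)}E_\pi\prod_{C\in\pi,\ |C|\ge2}|C|\,\psi(C)\,\psi'(\beta C).
\end{align}
This is a polynomial in $s$ and a Laurent polynomial in $q$, with real coefficients.
\end{definition}

\begin{lemma}\label{L:integral}
Write $F_{\lambda\mu}(q)=q^{kn(\mu)}k^nf^\lambda R(q)$. Then
\begin{align}\label{E:integral}
R(q)=\frac1{n!}\int_0^\infty e^{-\xi}\xi^n\,Z(n/\xi,q)\,d\xi.
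\end{align}
\end{lemma}
\begin{proof}
Take the scalar product of (\ref{E:power}) and (\ref{E:schur}). A pair $\pi,\pi'$ contributes only if both have the same type $\rho$, and then it receives the factor $z_\rho$. This factor equals $(n-j(\pi))!\prod_{C\in\pi}|C|$ times the number of size-preserving bijections between the nonsingleton blocks of $\pi$ and those of $\pi'$. It remains to use $(n-j)!=\int_0^\infty e^{-\xi}\xi^{n-j}d\xi$.
\end{proof}

\section{Roadmap for the proof of Theorem \ref{T:main}}\label{S:4}
By (\ref{E:integral}), $R(q)$ is an average of the functions $Z(s,q)$ with respect to a probability measure concentrated near $s=1$. Let $R^*(q)$ be the part of this integral with $\xi\ge n/e^2$, that is, with $s\le e^2$. The omitted range has probability
\begin{align}\label{E:gamma}
\frac1{n!}\int_0^{n/e^2}e^{-\xi}\xi^n\,d\xi\le\frac{(n/e^2)^n}{n!}\le e^{-n}.
\end{align}
Our plan is to show that the central coefficients of $Z(s,q)$ are positive for each $s\in[0,e^2]$ separately. We use Cauchy's formula, so we need to control $Z$ on a whole circle in the $q$-plane. From now until the end of Section \ref{S:6}, write
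\begin{align*}
q=e^{z/\Omega},\qquad z=x+\ii y,\qquad\kappa=\frac{\Omega\,\Omega'}{kn}=\frac{16\,wW}{kn}.
\end{align*}
The first estimate deals with the arc near $q=1$.

\begin{theorem}\label{T:near}
There is an absolute constant $c_1\in(0,1)$ such that the following holds if $\kappa\le c_1^2$. On the polydisc $|s|\le c_1\kappa^{-1/2}$, $|z|\le c_1$, we have $Z(s,q)=e^{n\Phi_s(z)}$, where $\Phi_s(z)$ is analytic in $(s,z)$, is real for real arguments, and satisfies $\Phi_0(0)=0$ and $|\Phi_s(z)|\le1$.
\end{theorem}

The second estimate deals with the rest of the circle and with the omitted part of the integral. Put
\begin{align*}
S(y)=\sum_{u\in\mu^*}\sin^2\Bigl(\frac{y\,h(u)}{2\Omega}\Bigr).
\end{align*}

\begin{theorem}\label{T:far}
There are absolute constants $c_2,K>0$ such that, if $\kappa\le c_2$, $0\le s\le e^2$ and $|x|\le1$, then
\begin{align}
\label{E:far1}|Z(s,q)|&\le e^{(|x|+K\kappa)n}\,e^{-S(y)/24},\\
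\label{E:far2}|Z(s,q)|&\le e^{(|x|+K\kappa)n}\,(4/5)^n\qquad\text{if }2\pi\Omega/k\le|y|\le\pi\Omega,\\
\label{E:far3}|R(q)-R^*(q)|&\le e^{(|x|+K\kappa)n}\,e^{-n}.
\end{align}
\end{theorem}

\section{Estimates for the function $Z$}\label{S:5}
We start with a bound that is used in both proofs. We have $|[m]|\le|m|e^{|mx|/\Omega}$ and $k\le\Omega/4$. Moreover, choosing an earlier element of $C$ for each $v\in C\setminus\{\min C\}$ produces a tree on $C$, and different choices give different trees. Therefore
\begin{align}\label{E:psi}
|\psi(C)|\le e^{|x||C|}k^{1-|C|}\tree(C),\qquad|\psi'(C')|\le\tree'(C').
\end{align}

\subsection{Proof of Theorem \ref{T:near}}
We write $Z$ as a polymer partition function and bound the weights by sums over trees, as in Sokal's work on zeros of chromatic polynomials \cite{Sok}. The following lemma is a form of the Gruber--Kunz criterion, with its known inductive proof; see \cite{BFP}.

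\begin{lemma}\label{L:GK}
Consider finitely many objects $P$, each with a weight $\zeta(P)\in\mathbb C$ and a nonempty support $\overline P$ in a finite set $V$. For $V'\subseteq V$, let $\Xi(V')$ be the sum of $\prod\zeta(P)$ over all collections with pairwise disjoint supports contained in $V'$. Suppose that
\begin{align}\label{E:GK}
\sum_{P:\ v\in\overline P}2^{|\overline P|}\,|\zeta(P)|\le\tfrac18\qquad\text{for every }v\in V.
\end{align}
Then $\Xi(V')\ne0$ and $|\Xi(V')/\Xi(V'\setminus\{v\})-1|\le1/8$ for all $v\in V'\subseteq V$.
\end{lemma}
\begin{proof}
We have $\Xi(\varnothing)=1$ and $\Xi(V')=\Xi(V'\setminus\{v\})+\sum_{v\in\overline P\subseteq V'}\zeta(P)\,\Xi(V'\setminus\overline P)$. By induction on $|V'|$, $|\Xi(V'\setminus\overline P)|\le2^{|\overline P|-1}|\Xi(V'\setminus\{v\})|$. Now apply (\ref{E:GK}).
\end{proof}

Let $|z|\le c_1$ and $|s|\le L:=c_1\kappa^{-1/2}$. Note that $L\ge1$ and $|b-1|\le e^{1/4}-1<1/3$. For a pair $\epsilon$ of distinct blocks of $\pi$, let $V_\epsilon$ be $z/\Omega$ times the part of $\omega(U)$ coming from pairs of boxes with one box in each of the two blocks. Then $q^{\omega(U)}=\prod_\epsilon(1+(e^{V_\epsilon}-1))$. Expand this as a sum over graphs on the set of blocks. The labels are independent, so the expectation factors over connected components. Thus $E_\pi$ is the sum of $\prod_\Gamma m(\Gamma)$ over all ways to group the blocks of $\pi$ into clusters $\Gamma$, where
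\begin{align*}
m(\Gamma)=\E\sum_{G}\prod_{\epsilon\in G}(e^{V_\epsilon}-1)
\end{align*}
and $G$ runs over the connected graphs on $\Gamma$. Every such graph contains a spanning tree. If the blocks of $\Gamma$ contain $N$ boxes in total, it follows that
\begin{align}\label{E:mayer}
|m(\Gamma)|\le\E\,e^{\sum_\epsilon|V_\epsilon|}\sum_{T}\prod_{\epsilon\in T}|V_\epsilon|\le e^N\sum_T\prod_{\{C_1,C_2\}\in T}\Bigl(\frac{c_1}{\Omega}\sum_{u\in C_1,\,v\in C_2}|\omega_{uv}|\Bigr),
\end{align}
where $T$ runs over the trees on $\Gamma$.

A {\em polymer} is a pair $P=(\Gamma,\beta)$, where $\Gamma$ is a set partition of some $B\subseteq\mu$ with $|B|\ge2$, and $\beta$ assigns to its nonsingleton blocks disjoint subsets of $\lambda$ of the same sizes. Its support is $B\sqcup\bigcup_C\beta C\subseteq\mu\sqcup\lambda$, which has at most $2|B|$ elements. Its weight is
\begin{align*}
\zeta(P)=b^{-|B|}\,m(\Gamma)\prod_{C\in\Gamma}\psi(C)\prod_{C\in\Gamma,\ |C|\ge2}\Bigl(\frac sn\Bigr)^{|C|}|C|\,\psi'(\beta C).
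\end{align*}
With these definitions, (\ref{E:Z}) becomes $Z=b^n\,\Xi(\mu\sqcup\lambda)$.

It remains to check (\ref{E:GK}). For a block $C$ of size $j\ge2$, (\ref{E:tree}) and (\ref{E:psi}) give
\begin{align}\label{E:beta}
k^{1-j}\sum_{C'\subseteq\lambda,\ |C'|=j}\Bigl(\frac Ln\Bigr)^jj\,|\psi'(C')|\le L\Bigl(\frac{eL\Omega'}{kn}\Bigr)^{j-1}\le\Bigl(\frac{ec_1^2}{\Omega}\Bigr)^{j-1}.
\end{align}
If $C'$ is required to contain a given box of $\lambda$, this bound improves by the factor $j/n$.

Fix $B$ with $|B|=N$, and bound $\sum_{\Gamma,\beta}|\zeta(\Gamma,\beta)|$ by (\ref{E:psi}), (\ref{E:mayer}) and (\ref{E:beta}). A term of the resulting sum specifies a tree inside each block, a tree on the set of blocks, and a pair of boxes for each edge of the latter tree. These data amount to a tree on $B$ with each edge marked as internal or external. An internal edge carries the factor $ec_1^2|\omega_{uv}|/\Omega$, and an external edge carries $c_1|\omega_{uv}|/\Omega$. Since $c_1+ec_1^2\le4c_1$,
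\begin{align*}
\sum_{\Gamma,\beta}|\zeta(\Gamma,\beta)|\le e^{3N}(4c_1/\Omega)^{N-1}\,\tree(B).
\end{align*}
The bound gains a factor $N/n$ if the support must contain a given box of $\lambda$. Apply the first inequality of (\ref{E:tree}) when $v\in\mu$, and the second when $v\in\lambda$. In both cases the left side of (\ref{E:GK}) is at most $\sum_{N\ge2}4^Ne^{3N}(4ec_1)^{N-1}$, which is below $1/8$ for small $c_1$.

By Lemma \ref{L:GK}, $\Xi(\mu\sqcup\lambda)$ is a product of $2n$ analytic ratios, each within $1/8$ of $1$. Let $n\Phi_s(z)$ be $n\log b$ plus the sum of the logarithms of these ratios, using principal branches. Then $|\Phi_s(z)|\le\log(3/2)+2\log(8/7)<1$. At $s=z=0$ all weights vanish and $b=1$, so $\Phi_0(0)=0$. \qed

\subsection{Proof of Theorem \ref{T:far}}
The decay comes from the pairs $(u,\South(u))$ that make up the major index. The point is that $\South(u)$ is the last box in reading order that interacts with $u$.

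\begin{lemma}\label{L:decay}
For every set partition $\pi$ of $\mu$ and every $z$,
\begin{align*}
|E_\pi|\le\exp\Bigl(\frac{|x|n}2+\frac{j(\pi)}{12}-\frac{S(y)}{24}\Bigr).
\end{align*}
\end{lemma}
\begin{proof}
Choose a parity such that the boxes of $\mu^*$ in rows of that parity contribute at least half of $S(y)$. Let $B$ be the set of boxes in those rows that are singletons of $\pi$, and let $A$ be the set of singletons in the other rows. Condition on the labels of all nonsingleton blocks.

Divide each factor $q^{\omega_{uv}\chi(U(u)>U(v))}$ of $q^{\omega(U)}$ by $e^{|x\omega_{uv}|/\Omega}$, so that its modulus is at most $1$. By (\ref{E:degree}), the product of all the divisors is at most $e^{|x|n/2}$. The normalized integrand has the form
\begin{align*}
f_1(U_A)\,f_2(U_B)\prod_{v\in B}G_v(U_A,U(v)),
\end{align*}
where $U_A$ and $U_B$ are the labels on $A$ and $B$, and $G_v$ collects the factors joining $v$ to $A$. All these functions are bounded by $1$. Let $I$ be the expectation of this product, and let $U_A'$ be an independent copy of $U_A$. Two applications of the Cauchy--Schwarz inequality, first in $U_B$ and then in $(U_A,U_A')$, give
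\begin{align}\label{E:CS}
|I|^4\le\E\prod_{v\in B}Y_v,\qquad Y_v=\Bigl|\int_0^1G_v(U_A,r)\overline{G_v(U_A',r)}\,dr\Bigr|^2\le1.
\end{align}

Call $v\in B\cap\mu^*$ {\em good} if $u=\South(v)$ lies in $A$. Then $Y_v$ depends only on the labels of $u$ and of the boxes preceding $u$. Put $\vartheta=yh(v)/\Omega$. The factor of $G_v$ involving $u$ is $\phi(r,U(u))$, where $\phi(r,r_1)$ is a number in $(0,1]$ times $e^{-\ii\vartheta\chi(r>r_1)}$. Expand the square defining $Y_v$ and integrate over $U(u)$ and $U'(u)$. The other factors have modulus at most $1$, so
\begin{align*}
\E\bigl(Y_v\mid\text{labels of the boxes preceding }u\bigr)\le\int_0^1\!\!\int_0^1\Bigl|\int_0^1\phi(r,r_1)\overline{\phi(r',r_1)}\,dr_1\Bigr|^2dr\,dr'.
\end{align*}
With $\Delta=|r-r'|$, the inner integral equals $a_1+a_2e^{\pm\ii\vartheta}$ for some $0\le a_1\le1-\Delta$ and $0\le a_2\le\Delta$. Since $\cos\vartheta\le\cos^2(\vartheta/2)$, its squared modulus is at most $1-2\Delta(1-\Delta)\sin^2(\vartheta/2)$. The mean of $\Delta(1-\Delta)$ is $1/6$. Hence the conditional expectation is at most $1-\frac13\sin^2(\vartheta/2)$.

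Discard the factors in (\ref{E:CS}) that are not good. Apply the last bound to the good boxes one at a time, in decreasing reading order. The pairs $\{v,\South(v)\}$ with $v$ in a row of the chosen parity are disjoint, so at most $j(\pi)$ of them meet a nonsingleton block. We obtain $|I|^4\le\exp(-\frac13(S(y)/2-j(\pi)))$, which proves the lemma.
\end{proof}

To prove Theorem \ref{T:far}, index the nonsingleton blocks by their minima and drop all disjointness conditions. By (\ref{E:tree}) and (\ref{E:psi}), for small $\kappa$ we have
\begin{align}\label{E:crude}
\sum_{(\pi,\beta)}\Bigl(\frac{2e^2}n\Bigr)^{j(\pi)}\prod_{|C|\ge2}|C|\,|\psi(C)\psi'(\beta C)|\le\Bigl(1+2e^3\sum_{j\ge2}(2e^5\kappa)^{j-1}\Bigr)^n\le e^{K\kappa n}.
\end{align}
Since $|b|\le e^{|x|/4}$, Lemma \ref{L:decay} gives $|b^{\,n-j(\pi)}E_\pi|\le2^{j(\pi)}e^{|x|n}e^{-S(y)/24}$. Together with (\ref{E:crude}), this proves (\ref{E:far1}).

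If $2\pi\Omega/k\le|y|\le\pi\Omega$, comparison with the value of $b$ at $x=0$ shows that
\begin{align*}
|b|\le\frac1{k\,|\sin(y/2\Omega)|}+e^{1/4}-1\le\frac12+e^{1/4}-1<\frac45.
\end{align*}
Also $|E_\pi|\le e^{|x|n/2}$. Hence $|b^{\,n-j(\pi)}E_\pi|\le2^{j(\pi)}e^{|x|n}(4/5)^n$, and (\ref{E:far2}) follows.

Finally, for $\xi\le n/e^2$ and $j\le n$ we have $\xi^{n-j}\le(n/e^2)^n(e^2/n)^j$. Thus (\ref{E:crude}) gives $\xi^n|Z(n/\xi,q)|\le(n/e^2)^ne^{(|x|+K\kappa)n}$. Integrating as in (\ref{E:gamma}) proves (\ref{E:far3}). \qed

\section{Proofs of Theorems \ref{T:main} and \ref{T:value}}\label{S:6}
In this section $s\in[0,e^2]$, $\kappa$ is small, and the constants in $O(\cdot)$ are absolute. Theorem \ref{T:near} and the Schwarz lemma give
\begin{align}\label{E:schwarz}
\Phi_0(z)=O(|z|),\qquad\Phi_s(z)-\Phi_0(z)=O(\sqrt\kappa)\qquad(|z|\le c_1).
\end{align}
By Cauchy's estimates, on $|z|\le c_1/2$ the first two derivatives of $\Phi_s-\Phi_0$ are also $O(\sqrt\kappa)$, and the first three derivatives of $\Phi_s$ are $O(1)$.

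\medskip
{\em Proof of Theorem \ref{T:value}}.
Here $y=0$, $|x|\le4c$ and $\kappa\le16c$. For small $c$, (\ref{E:schwarz}) gives $Z(s,q)\ge e^{-n/4}$. By (\ref{E:gamma}) and (\ref{E:far3}),
\begin{align*}
R(q)\ge(1-e^{-n})e^{-n/4}-e^{-n/2}.
\end{align*}
This is positive for $n\ge2$. The case $n=1$ does not occur, because $\kappa\ge32/\sqrt n$. \qed

\medskip
{\em Proof of Theorem \ref{T:main}}.
All constants chosen below depend only on $M$, and $\delta$ is chosen last. From (\ref{E:hyp}) and $w^2\ge4n$, we have
\begin{align*}
\kappa\le16M\delta,\qquad k\ge4/(M\delta^2),\qquad n\ge1/\delta,\qquad W\le\sqrt{M\delta}\,n.
\end{align*}
By decreasing $\delta$ we can therefore make $\kappa$ as small, and $k$ and $n$ as large, as we please. We can also assume that $\Omega=4W\le n$.

{\em Step 1: the numbers $h(u)$ are spread out.}
Within a row, the $h(u)$ are distinct elements of $\{1,\ldots,W\}$. Also $\ell(\mu)W\le W^2/k\le Mn$, and the bottom row has at most $n/4$ boxes. Hence, for $I\subseteq\{1,\ldots,W\}$,
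\begin{align}\label{E:spread}
|I|\le\frac W{4M}\quad\Longrightarrow\quad|\{u\in\mu^*:h(u)\notin I\}|\ge\frac n2.
\end{align}
In particular, at least $n/2$ boxes of $\mu^*$ have $h(u)\ge\Omega/(16M)$. Since $h(u)-1\ge h(u)/2$, it follows that
\begin{align}\label{E:size}
\sum_{u\in\mu^*}h(u)^2\ge\frac{n\Omega^2}{512M^2},\qquad\frac{n\Omega}{64M}\le D\le n\Omega.
\end{align}

{\em Step 2: convexity near $z=0$.}
Let $\pi_0$ be the partition into singletons. Then $Z(0,q)=b^nE_{\pi_0}=\E\,q^Y$, where $Y$ is $\omega(U)$ plus $n$ independent variables uniform on $\{0,\ldots,k-1\}$. By (\ref{E:degree}), $\E Y=D/2-kn(\mu)$. Apply Lemma \ref{L:decay} to $\pi_0$ with $x=0$, and compare the terms of order $y^2$ as $y\to0$. This gives
\begin{align*}
\operatorname{Var}Y\ge\operatorname{Var}\omega(U)\ge\frac1{48}\sum_{u\in\mu^*}h(u)^2.
\end{align*}
Put $g_s(z)=\Phi_s(z)-z\,\E Y/(n\Omega)$. Then $g_0(0)=g_0'(0)=0$, and (\ref{E:size}) gives $g_0''(0)\ge v_0:=1/(48\cdot512M^2)$. By the derivative bounds following (\ref{E:schwarz}), there is $y_0\in(0,c_1/4]$ such that, for small $\kappa$,
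\begin{align}\label{E:convex}
\operatorname{Re}g_s''(z)\ge v_0/2\qquad(|z|\le2y_0).
\end{align}

{\em Step 3: decay away from $z=0$.}
Suppose that $y_0\le|y|\le2\pi\Omega/k$, and put $p=2\pi\Omega/|y|$. Then $k\le p\le8\pi W/y_0$. For $0<\eta<1/2$, let $I$ be the set of elements of $\{1,\ldots,W\}$ within distance $\eta p$ of $p\mathbb Z$. We have
\begin{align*}
|I|\le(W/p+2)(2\eta p+1)\le(2\eta+32\pi\eta/y_0+3/k)\,W.
\end{align*}
This is at most $W/(4M)$ for a suitable $\eta$ and large $k$. Now (\ref{E:spread}) yields $S(y)\ge\frac n2\sin^2(\pi\eta)$. Use (\ref{E:far1}) in this range of $y$, and (\ref{E:far2}) for larger $|y|$. Taking (\ref{E:far3}) and (\ref{E:schwarz}) into account as well, we obtain $\gamma\in(0,1/2]$ and $x_0\in(0,y_0]$ such that, for small $\kappa$ and $|x|\le x_0$,
\begin{gather}
\label{E:minor}|Z(s,q)|\le e^{-\gamma n}\qquad(y_0\le|y|\le\pi\Omega),\\
\label{E:aux}|\Phi_s(x)|\le\gamma/4,\qquad|R(q)-R^*(q)|\le e^{-n/2}\quad\text{for all }y.
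\end{gather}

{\em Step 4: proof of (\ref{E:pos}).}
Let $\varepsilon=\min(1/8,v_0x_0/4)$. For an integer $d$, put
\begin{align*}
d'=d-kn(\mu),\qquad\tau=\frac{d'-\E Y}{n\Omega}=\frac{d-D/2}{n\Omega}.
\end{align*}
Then $[q^d]F_{\lambda\mu}=k^nf^\lambda\,[q^{d'}]R$. Assume that $|d-D/2|\le\varepsilon D$, so that $|\tau|\le\varepsilon$. Since $g_s'(0)=O(\sqrt\kappa)$, (\ref{E:convex}) provides $x_s\in[-x_0,x_0]$ with $g_s'(x_s)=\tau$. By Cauchy's formula,
\begin{align*}
[q^{d'}]Z(s,q)=\frac{e^{-d'x_s/\Omega}}{2\pi\Omega}\int_{-\pi\Omega}^{\pi\Omega}Z\bigl(s,e^{(x_s+\ii y)/\Omega}\bigr)e^{-\ii d'y/\Omega}\,dy.
\end{align*}
For $|y|\le y_0$, the integrand is $e^{n\Phi_s(x_s)}$ times
\begin{align*}
\exp\bigl(n(g_s(x_s+\ii y)-g_s(x_s)-\ii\tau y)\bigr)=\exp\bigl(-\tfrac12ng_s''(x_s)y^2+O(n|y|^3)\bigr).
\end{align*}
The modulus of this factor is at most $e^{-nv_0y^2/4}$ by (\ref{E:convex}). Rescaling $y$ by $\sqrt n$ shows that this range contributes $(1+o(1))\,e^{n\Phi_s(x_s)}\sqrt{2\pi/(ng_s''(x_s))}$ to the integral. Here $o(1)$ tends to zero as $n\to\infty$, uniformly in all parameters other than $M$. By (\ref{E:minor}), the remaining range contributes at most $2\pi ne^{-\gamma n}$ in modulus, which is negligible by (\ref{E:aux}). Hence
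\begin{align*}
[q^{d'}]Z(s,q)=(1+o(1))\,\frac{e^{n(g_s(x_s)-\tau x_s)}}{\Omega\sqrt{2\pi n\,g_s''(x_s)}}.
\end{align*}
Convexity gives $g_s(x_s)-\tau x_s\ge g_s(0)-|g_s'(0)|-|\tau|\ge-1/8-O(\sqrt\kappa)$. So $[q^{d'}]Z(s,q)\ge e^{-n/4}$ for every $s\in[0,e^2]$. Applying (\ref{E:aux}) on the unit circle gives $|[q^{d'}](R-R^*)|\le e^{-n/2}$. We conclude that
\begin{align*}
[q^{d'}]R\ge(1-e^{-n})e^{-n/4}-e^{-n/2}>0.
\end{align*}

{\em Step 5: proof of (\ref{E:rest}).}
Let $|x|\le x_0$. By (\ref{E:convex})--(\ref{E:aux}), we have $|Z(s,q)|\le e^{n\Phi_s(x)}$ for all $y$, and therefore $|R(q)|\le2\max_se^{n\Phi_s(x)}$. Cauchy's inequality gives, for every integer $d$,
\begin{align*}
|[q^{d'}]R|\le2\max_se^{n(g_s(x)-\tau x)}\le2\exp\bigl(n(O(x^2)+O(\sqrt\kappa)-\tau x)\bigr).
\end{align*}
If $|d-D/2|>\varepsilon D$, then $|\tau|\ge\varepsilon/(64M)$ by (\ref{E:size}). Take $x$ with the sign of $\tau$ and with a small fixed modulus. For small $\kappa$ we obtain $|[q^{d'}]R|\le2e^{-\gamma'n}$, where $\gamma'>0$ depends only on $M$. There are at most $D+1\le n^2+1$ nonzero coefficients. On the other hand, (\ref{E:gamma}), (\ref{E:schwarz}) and (\ref{E:aux}) give $R(1)\ge\frac12e^{-O(\sqrt\kappa\,n)}$. Hence (\ref{E:rest}) holds once $\delta$ is small enough. \qed

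\section{Proof of Theorem \ref{T:typical}}\label{S:7}
Let $J^{(\alpha)}_\mu=\sum_\rho\theta^{(\alpha)}_\rho(\mu)p_\rho$ be the integral form Jack polynomial. The limit of $J_\mu(X;q,q^k)/(1-q^k)^n$ as $q\to1$ is $J_\mu^{(1/k)}$, and $J^{(1)}_\lambda=n!\,s_\lambda/f^\lambda$. In this section $\nu$ and $\tau$ denote partitions, possibly empty, with no part equal to $1$. For $|\nu|\le n$, put $\rho=\nu\cup1^{n-|\nu|}$ and
\begin{align*}
\Theta^{(\alpha)}_\nu=\Bigl(\frac{z_\rho}{n!\,\alpha^{|\nu|-\ell(\nu)}}\Bigr)^{1/2}\theta^{(\alpha)}_\rho.
\end{align*}
The Cauchy identity for Jack polynomials \cite[Section VI.10]{Mac} says that these functions are orthonormal with respect to $\mathbb P_n^{(\alpha)}$. Computing (\ref{E:F}) in the power sum basis gives
\begin{align}\label{E:L2}
\frac{F_{\lambda\mu}(1)}{k^nf^\lambda}=\sum_{|\nu|\le n}r_\nu\,\Theta^{(1/k)}_\nu(\mu)\,\Theta^{(1)}_\nu(\lambda),\qquad r_\nu=\prod_ir_{\nu_i}.
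\end{align}

We need two known facts, valid for each fixed $\alpha>0$.
\begin{enumerate}
\item[(a)] Under $\mathbb P_n^{(\alpha)}$, the variables $\Theta_{(2)},\Theta_{(3)},\ldots$ converge in finite-dimensional distributions to independent standard Gaussians $\xi_2,\xi_3,\ldots$. This is due to Kerov for $\alpha=1$, and to Do{\l}\k{e}ga and F\'eray \cite[Theorem 1.2]{DF} in general.
\item[(b)] The function $\mu\mapsto z_\nu\theta^{(\alpha)}_{\nu\cup1^{|\mu|-|\nu|}}(\mu)$ is a shifted symmetric function of degree $|\nu|$, with top-degree term $\alpha^{|\nu|-\ell(\nu)}p_\nu$; see Lassalle \cite{Las}.
\end{enumerate}
Let $\mathcal H_m$ be the orthonormal Hermite polynomials for the standard Gaussian measure, with leading coefficient $1/\sqrt{m!}$. Put $\mathcal H_\nu(\xi)=\prod_j\mathcal H_{m_j}(\xi_j)$, where $m_j$ is the multiplicity of $j$ in $\nu$. For $\alpha=1$ the following lemma is in \cite{IO}.

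\begin{lemma}\label{L:hermite}
Under $\mathbb P^{(\alpha)}_n$, the family $(\Theta_\nu)$ converges to $(\mathcal H_\nu(\xi))$ in finite-dimensional distributions.
\end{lemma}
\begin{proof}
Write $\Theta^\tau=\prod_i\Theta_{(\tau_i)}$ and $\xi^\tau=\prod_i\xi_{\tau_i}$. Since $p_1=n$ is constant on partitions of $n$, fact (b) gives a triangular expansion
\begin{align}\label{E:tri}
\Theta_\nu=c_{\nu\nu}(n)\,\Theta^\nu+\sum_{|\tau|<|\nu|}c_{\nu\tau}(n)\,\Theta^\tau,\qquad c_{\nu\nu}(n)\longrightarrow\prod_j(m_j!)^{-1/2}.
\end{align}
The coefficients are bounded in $n$. Otherwise, divide by the largest absolute value among them and pass to a subsequence. The left side tends to zero in $L^2$. By (a), the right side tends in distribution to a nonzero polynomial in the $\xi_j$, which is a contradiction.

Every subsequence therefore has a further subsequence along which all the coefficients converge. Along it, the $\Theta_\nu$ converge jointly to polynomials $G_\nu(\xi)$. The inverse of (\ref{E:tri}) also has bounded coefficients, so every monomial $\Theta^\tau$ is bounded in $L^2$. Thus all moments converge, and the $G_\nu(\xi)$ are orthonormal. Give $\xi_j$ the weight $j$. Both $G_\nu$ and $\mathcal H_\nu$ equal $\prod_j(m_j!)^{-1/2}\,\xi^\nu$ plus terms of smaller weight, and both are orthogonal to all polynomials of smaller weight. Hence $G_\nu=\mathcal H_\nu$.
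\end{proof}

Since $\lambda$ and $\mu$ are independent, the products $\Theta_\nu^{(1/k)}(\mu)\Theta_\nu^{(1)}(\lambda)$ are orthonormal. Moreover,
\begin{align*}
\sum_\nu r_\nu^2=\prod_{j\ge1}(1-k^{-j})^{-1}<\infty.
\end{align*}
The terms of (\ref{E:L2}) with $|\nu|>N$ therefore have a sum whose $L^2$-norm tends to zero as $N\to\infty$, uniformly in $n$. By Lemma \ref{L:hermite}, (\ref{E:L2}) converges in distribution to
\begin{align*}
\sum_\nu r_\nu\mathcal H_\nu(\xi)\mathcal H_\nu(\xi')=\prod_{j\ge2}\ \sum_{m\ge0}r_j^m\,\mathcal H_m(\xi_j)\mathcal H_m(\xi_j').
\end{align*}
Mehler's formula identifies this with the product in (\ref{E:mehler}). The logarithm of its $j$th factor has $L^1$-norm $O(r_j)$, and $\sum_jr_j<\infty$. The product is thus almost surely positive, which gives the last assertion of Theorem \ref{T:typical}. \qed

\end{document}
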